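# Inducibility of complete multipartite graphs beyond the almost balanced case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuster determined the inducibility of the Turán graph $T(s,r)$ in $K_{k+1}$-free graphs when $s\le 3r+1$. Liu, Ma and Zhu extended this to all almost balanced complete multipartite graphs. We prove that for every Turán graph $F$, every $k$ and every $n$, some Turán graph has the most induced copies of $F$ among $K_{k+1}$-free graphs of order $n$. We then characterize, up to one vertex per part, the complete multipartite graphs whose extremal graphs are Turán graphs for all $k$ and all large $n$. We make this explicit in three ways, including a sharp threshold for graphs with many bounded parts.

## 1. Introduction

Throughout, $F=K_{a_1,\dots,a_r}$, where $r\ge2$, $a_1\ge\dots\ge a_r\ge1$ and $s=\sum a_i>r$. Let $r_j$ be the number of parts of size $j$. Let $N(G)$ be the number of induced copies of $F$ in $G$, and let $T(n,\ell)$ be the $\ell$-partite Turán graph of order $n$.

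For $k\in\{r,r+1,\dots,\infty\}$, call $G$ *extremal* if it maximizes $N(G)$ among $K_{k+1}$-free graphs of order $n$. For $k=\infty$ there is no restriction on $G$. The limit of this maximum divided by $\binom ns$ is $i_{k+1}(F)$, and $i_\infty(F)$ is the inducibility of $F$.

Let $t$ be the integer $\ell\ge r$ that maximizes $\binom \ell r\ell^{-s}$, and put $m=\min(k,t)$. Call $F$ **Turán-extremal** if, for every $k$, the graph $T(n,m)$ is the unique extremal graph for all large $n$. In that case, for every $k$,

$$
i_{k+1}(F)=\frac{s!}{\prod_i a_i!\,\prod_j r_j!}\cdot\frac{m(m-1)\cdots(m-r+1)}{m^s}. \tag{1}
$$

By a theorem of Yuster [11], this is also the inducibility of $F$ in $H$-free graphs whenever $\chi(H)=k+1$.

### Previous results

Following Brown and Sidorenko [3] and Bollobás, Egawa, Harris and Jin [1], Yuster [11] proved (1) for $F=T(s,r)$ with $s\le3r+1$. The strongest results we know of are due to Liu, Ma and Zhu [8]. They call $F$ *almost balanced* if

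$$
\binom{a_1-a_r}{2}<a_r. \tag{2}
$$

This includes all Turán graphs and allows a spread $a_1-a_r$ of about $\sqrt{2a_r}$. Under (2) they prove (1) for all $k$. For $k=\infty$ they also prove perfect stability, and uniqueness of $T(n,t)$ for large $n$. When all parts of $F$ are equal, they determine the unrestricted maximum for every $n$.

The limiting optimization problem also occurs in statistics, as pattern maximum likelihood. There the case of equal parts was solved in [9]; see [10] for related work on "quasi-uniform" patterns.

### New results

**Theorem 1.** If $F$ is a Turán graph, then for every $k$ and every $n$, some Turán graph is extremal.

The choice $n=s$ shows that no other $F$ has this property.

For $b\in[0,\infty)^r$ write $|b|=\sum b_i$ and $\bar b=|b|/r$, and let

$$
M_b(x)=\frac1{r!}\sum_{\pi\in S_r}\prod_{i=1}^r x_{\pi(i)}^{b_i}.
$$

Let $\mathcal B$ be the set of $b$ such that $M_b(x)\le\big(\frac1r\sum x_i\big)^{|b|}$ for all positive $x$. Write $a-\mathbf 1=(a_1-1,\dots,a_r-1)$.

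**Theorem 2.** If $a-\mathbf 1\in\mathcal B$, then $F$ is Turán-extremal. Conversely, if (1) holds for $k=r$, then $a\in\mathcal B$.

By AM–GM, $\mathcal B$ is closed under adding $\mathbf 1$. So Theorem 2 decides all but at most one member of each sequence $K_{a_1+j,\dots,a_r+j}$, $j\ge0$. The shift cannot be dropped: $K_{3,1,1}$ satisfies (1) for $k=3$ but not for $k=4$ [11].

Condition (2) implies $a-\mathbf 1\in\mathcal B$ (Lemma 8). Thus Theorem 2 contains the density and uniqueness theorems of [8], and makes their asymptotic $K_{k+1}$-free theorem exact. When $a_r>\log_2(r+1)$, its density statement also follows from the support bound in [9, Corollary 7].

The next three theorems give explicit classes beyond (2).

**Theorem 3.** If
$$
a_1-a_r\le 2\sqrt{(1-1/r)(a_r-1)},
$$
then $F$ is Turán-extremal. For every even $r$ this is sharp up to an additive $2$: if $c\ge2$ and $d\ge2\sqrt{(1-1/r)(c-1)}+2$, then the graph with $r/2$ parts of size $c$ and $r/2$ parts of size $c+d$ violates (1) for $k=r$.

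For every $r\ge3$ this improves the leading constant $\sqrt2$ given by (2).

Much larger spreads are possible if few parts are exceptional. Call $b$ *sub-Poissonian* if $\frac1r\sum_i z^{b_i}\le e^{\bar b(z-1)}$ for all $z>0$.

**Theorem 4.** Let $p=r\log r/\log (r!)=1+O(1/\log r)$. If $p\,(a-\mathbf 1)$ is sub-Poissonian, then $F$ is Turán-extremal. Conversely, if (1) holds for $k=r$, then $a$ is sub-Poissonian.

In particular, fix $c\ge2$ and $0<\varepsilon<1$, and let $r$ be large. The $r$-partite graph $K_{h,c,\dots,c}$ is Turán-extremal if $c\le h\le(1-\varepsilon)\frac{\log r}{\log\log r}$, and is not if $h\ge(1+\varepsilon)\frac{\log r}{\log\log r}$.

For bounded parts we locate the threshold exactly. Fix a probability vector $(\mu_1,\dots,\mu_D)$ with mean $\alpha=\sum j\mu_j>1$. Define $\lambda>0$ by $\lambda/(1-e^{-\lambda})=\alpha$, and put

$$
\Gamma(z)=\frac{e^{\lambda z}-1}{e^\lambda-1}-\sum_j\mu_jz^j .
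$$

Since $\Gamma(0)=\Gamma(1)=\Gamma'(1)=0$, we can write $\Gamma(z)=z(z-1)^2\gamma(z)$ with $\gamma$ entire.

**Theorem 5.** Let $F_r$ be complete $r$-partite graphs with parts of size at most $D$, such that $r_j/r\to\mu_j$ for each $j$.

1. If $\gamma>0$ on $[0,\infty)$, then $F_r$ is Turán-extremal for all large $r$.
2. If $\gamma(z)<0$ for some $z\ge0$, then for all large $r$ the graph $F_r$ violates (1) for $k=\infty$.

For example, for parts of sizes $1$ and $3$ the critical proportion of singleton parts is $0.2836\ldots$ (Section 7). We do not decide the boundary cases left open by Theorems 2 and 5.

## 2. Preliminaries

### The number of parts

The logarithmic derivative of $\binom\ell r\ell^{-s}$ has the sign of

$$
\sum_{i=0}^{r-1}\frac{\ell}{\ell-i}-s. \tag{3}
$$

On $\ell>r-1$ this decreases strictly from $+\infty$ to $r-s<0$. Equal values of $\binom\ell r\ell^{-s}$ at integers $\ell$ and $\ell+1$ would give $\ell^s=(\ell+1-r)(\ell+1)^{s-1}$, which is impossible by coprimality. So, as in [8], $t$ is well defined, and $m$ is the unique maximizer among the integers $\ell\le k$.

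### Symmetrization

For nonadjacent vertices $u,v$ of $G$, let $G_u$ be obtained by making $v$ a twin of $u$, and define $G_v$ symmetrically. Neither operation increases the clique number. Let $W$ be the set of vertices adjacent in $G$ to exactly one of $u,v$. The next lemma is the standard argument of [3].

**Lemma 6.** We have $N(G_u)+N(G_v)\ge2N(G)$. The inequality is strict if $G_u$ or $G_v$ has a copy of $F$ containing $u$, $v$ and a vertex of $W$.

*Proof.* Copies containing at most one of $u,v$ contribute equally to the two sides. In a copy in $G$ containing both, $u$ and $v$ lie in the same part. Such a copy avoids $W$, so it is also a copy in $G_u$ and in $G_v$. ∎

So if $G$ is extremal, then $G_u$ and $G_v$ are extremal. Every graph can be made complete multipartite by such steps: make all non-neighbours of a vertex $u$ twins of $u$, and continue inside the neighbourhood of $u$.

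### The limit problem

We use the limit space of [7, 9]. Let $X_\infty$ consist of the nonnegative sequences $x=(x_0;x_1,x_2,\dots)$ with $|x|=\sum_{i\ge0}x_i<\infty$. The coordinate $x_0$ represents the total mass of negligibly small parts. We identify sequences with the same $x_0$ and the same multiset of positive $x_i$, $i\ge1$.

For finite $k$, let $X_k$ be the set where $x_0=0$ and only $x_1,\dots,x_k$ may be nonzero. Put $\Delta_k=\{x\in X_k:|x|=1\}$. Let $u_\ell$ be the point with $\ell$ parts equal to $1/\ell$.

Define $P(x)=P_a(x)$ as the coefficient of $\prod_j y_j^{r_j}$ in

$$
e^{y_1x_0}\prod_{i\ge1}\Big(1+\sum_{j\ge1} y_jx_i^j\Big). \tag{4}
$$

It is homogeneous of degree $s$. For $x_0=0$ it is the monomial symmetric function with exponents $a$:

$$
P(x)=\kappa\sum_{|I|=r}M_a(x_I),\qquad \kappa=\frac{r!}{\prod_j r_j!}. \tag{5}
$$

Taking the logarithm of (4) shows that $P$ is a polynomial in $|x|$ and the sums $\sum_{i\ge1}x_i^j$, $2\le j\le s$. Hence

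$$
\partial_0P(x)=\partial_iP(x)\quad\text{whenever }x_i=0. \tag{6}
$$

Order the parts decreasingly, and give $\Delta_k$ the topology of coordinatewise convergence of $x_1,x_2,\dots$. Then $\Delta_k$ is compact, and $P$ is continuous because $x_i\le1/i$. Finitely supported points with $x_0=0$ are dense.

A complete multipartite graph $G$ of order $n$ with parts of sizes $x_in$ has $N(G)=(P(x)+O(1/n))\,n^s/\prod a_i!$, uniformly in $x$. Therefore (1) holds if and only if $u_m$ maximizes $P$ on $\Delta_k$.

To *vary a pair* $x_i,x_j$ with $i,j\ge1$ means to fix $\sigma=x_i+x_j$ and all other coordinates. A polynomial symmetric in the pair then becomes a polynomial in $\tau=x_ix_j\in[0,\sigma^2/4]$. This variable is used in [8] for $s<2r$.

**Lemma 7.** Fix $k$, and suppose that:

- (a) $u_m$ is the unique maximizer of $P$ on $\Delta_k$;
- (b) $dP/d\tau>0$ at $u_m$ when a pair $(1/m,1/m)$ is varied;
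- (c) if $m<k$, then $dP/d\tau<0$ at $u_m$ when a pair $(1/m,0)$ is varied.

Then $T(n,m)$ is the unique extremal graph for large $n$.

*Proof.* First let $G$ be extremal and complete multipartite. By (a) and compactness, it has $m$ parts of size $n/m+o(n)$.

Fix all but two parts, and write their sizes as $yn$ and $zn$. Then $N(G)\prod a_i!/n^s$ is a symmetric polynomial in $y,z$ of degree at most $s$. Its coefficients tend to the corresponding coefficients of $P$. So the signs in (b) and (c) persist in fixed neighbourhoods for large $n$.

If $G$ had a further part, merging it with a large part would increase $N$, by (c). If two large parts differed by at least $2$, moving one vertex would increase $N$, by (b). Thus $G\cong T(n,m)$.

Now suppose that some extremal graph is not complete multipartite. Symmetrizing, we find such a graph $G$, and nonadjacent $u,v$, for which $G_u$ is complete multipartite. Then $G_u\cong T(n,m)$. Let $V_1$ be its part containing $u,v$, and note that $W\neq\emptyset$.

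If $W\not\subseteq V_1$ or $a_1\ge3$, then $G_u$ has a copy of $F$ through $u$, $v$ and a vertex of $W$. By Lemma 6 this contradicts extremality. So $a_1=2$, and $G$ is $T(n,m)$ together with the edges from $v$ to $W\subseteq V_1$.

If $|W|\ge a_r$, then $G_v$ has a copy of $F$ in which one part is $\{u,v\}$ and another lies in $W$. This gives the same contradiction.

The remaining case is $F=K_{2,\dots,2}$ and $W=\{w\}$. The adjacent vertices $v,w$ have the same non-neighbours in $G$, so no copy of $F$ contains both. Some copy in $G_u=G-vw$ does contain both. Hence $N(G)<N(G_u)$, a contradiction. ∎

## 3. Proof of Theorem 1

Let the parts of $F$ have sizes in $\{c,c+1\}$. In a complete multipartite graph, vary the integer sizes $x\ge y\ge0$ of two parts, keeping $\sigma=x+y$ fixed. We claim that $N$ is a convex function of $\tau=xy$ on the finite set of possible values.

The count $N$ is a nonnegative linear combination of the functions

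$$
1,\qquad \binom xj+\binom yj,\qquad \binom xj\binom yj\qquad(j\in\{c,c+1\}),
$$

and of

$$
\binom x{c+1}\binom yc+\binom xc\binom y{c+1}=\frac{\sigma-2c}{c+1}\binom xc\binom yc .
$$

The product $\binom xj\binom yj$ vanishes identically if $\sigma<2j$. Otherwise

$$
(j!)^2\binom xj\binom yj=\prod_{i=0}^{j-1}\max\{\tau-i(\sigma-i),\,0\}.
$$

This is a product of nonnegative nondecreasing convex functions of $\tau$, so it is convex.

Next consider $\binom xj+\binom yj$, which is constant for $j=1$. Let $j\ge2$ and $x\ge y+2$. Replacing $(x,y)$ by $(x-1,y+1)$ increases $\tau$ by $x-y-1$ and changes the function by

$$
\binom y{j-1}-\binom{x-1}{j-1}=-\sum_{z=y}^{x-2}\binom z{j-2}.
$$

So the slope is minus the average of the convex sequence $\binom z{j-2}$ over $[y,\sigma-2-y]$. As $y$ grows, this interval shrinks about a fixed centre, and the average does not increase. The slopes are therefore nondecreasing, which proves the claim.

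Take an extremal complete multipartite graph with as few parts as possible. Suppose two nonempty parts differ by at least $2$. Then the convex function above attains its maximum at an interior value of $\tau$, and hence also at $\tau=0$. Merging the two parts gives an extremal graph with fewer parts, a contradiction. ∎

## 4. Proof of Theorem 2

The converse statement is immediate, since $P=\kappa M_a$ on $\Delta_r$.

Suppose $a-\mathbf 1\in\mathcal B$. The idea is to bound $P$ by a function that is convex in every pair and agrees with $P$ at all balanced points. For finitely supported $x$ with $x_0=0$, put

$$
Q(x)=\sum_{|I|=r}\Big(\prod_{i\in I}x_i\Big)\Big(\frac1r\sum_{i\in I}x_i\Big)^{s-r}.
$$

This is a linear combination of the $P_{a'}$, where $a'$ has $r$ positive entries with sum $s$. That expression extends $Q$ to $X_\infty$, and shows that $Q$ is continuous on $\Delta_k$ and satisfies (6).

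Since $M_a(x_I)=M_{a-\mathbf 1}(x_I)\prod_{i\in I}x_i$, equation (5) and continuity give

$$
P\le\kappa Q,\qquad P(u_\ell)=\kappa Q(u_\ell)=\kappa\binom\ell r\ell^{-s}. \tag{7}
$$

**Convexity.** When a pair $y,z$ is varied, $Q$ is convex in $\tau=yz$. Indeed, sets $I$ containing neither index contribute a constant, and sets containing both contribute a multiple of $\tau$. Sets containing exactly one contribute, in total, a nonnegative combination of the convex functions

$$
y^j+z^j=2^{1-j}\sum_i\binom j{2i}\sigma^{j-2i}(\sigma^2-4\tau)^i .
$$

Convexity extends to $\Delta_\infty$ by approximating the other coordinates.

Let $x$ maximize $Q$ on $\Delta_k$. The maximum is positive.

**We have $x_0=0$.** Suppose $x_0>0$, so that $k=\infty$. For every $x_i>0$, maximality gives $\partial_iQ=\partial_0Q$. By (6), varying the pair $(x_i,0)$ gives a function with derivative zero at $\tau=0$. By convexity this function is nondecreasing. So splitting $x_i$ into two halves gives another maximizer with the same $x_0$.

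Repeatedly halving a largest part gives maximizers that converge to $(1;0,0,\dots)$. But $Q$ vanishes there, because $s>r$. This is a contradiction.

**All positive parts are equal.** Suppose that $x_1$ is largest and $0<x_j<x_1$. Varying this pair gives a convex function with an interior maximum, so the function is constant. Merging the two parts therefore gives a maximizer, and its first part is strictly larger than all the others.

We may then merge the other parts into the first, one at a time. The resulting maximizers reach or converge to $u_1$. But $Q(u_1)=0$, because $r\ge2$. This is again a contradiction.

So $x=u_\ell$ for some $\ell\le k$, and (7) forces $\ell=m$. Thus $u_m$ is the unique maximizer of $Q$, and hence of $P$. This is condition (a) of Lemma 7.

For the pair $(1/m,1/m)$, the convex function $Q$ has a strict maximum at the right endpoint. So $dQ/d\tau>0$ there. The function $\kappa Q-P$ is nonnegative and vanishes at that endpoint, so $dP/d\tau\ge\kappa\,dQ/d\tau>0$. This is (b). The same argument at the left endpoint, for the pair $(1/m,0)$, gives (c). Lemma 7 completes the proof. ∎

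**Lemma 8.** Condition (2) implies $a-\mathbf 1\in\mathcal B$.

*Proof.* Put $b=a-\mathbf 1$. By (2), $(b_i-b_j)^2\le b_i+b_j$ for all $i,j$.

For an integer $d\ge0$ and $v\ge0$ we have $\tanh(dv)\le d\tanh v$. Integrating gives $\cosh(dv)\le(\cosh v)^{d^2}$. Taking $y/z=e^{2v}$, we obtain

$$
y^{b_i}z^{b_j}+y^{b_j}z^{b_i}\le2\Big(\frac{y+z}2\Big)^{b_i+b_j}.
$$

So averaging two coordinates never decreases $M_b$. Among the maximizers of $M_b$ on the simplex, one that minimizes $\sum x_i^2$ is therefore constant. ∎

## 5. Proof of Theorem 3

We reduce to vectors with two distinct coordinates and then apply a hypergeometric estimate. Lee and Kim [5] use a reduction of this kind for Hoeffding inequalities. We need the following form of the estimate.

**Lemma 9.** Let $S$ be a uniformly random $q$-subset of $[r]$, where $0<q<r$. Let $j,\ell\ge1$ with $j+\ell=r$, and put $H=|S\cap[j]|$. For all real $L$,

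$$
\log\mathbb E\,e^{L(H-\mathbb EH)}\le\frac{j\ell L^2}{8(r-1)}.
$$

*Proof.* The left side and its derivative vanish at $L=0$. Its second derivative is the variance $V=V(L)$ of $H$ when $S$ is weighted by $e^{LH}$. So it suffices to show that

$$
V\le\frac{j\ell}{4(r-1)}.
$$

All probabilities below refer to the weighted measure. Replacing $H$ by $q-H$, we may assume $j\le\ell$. For $j=1$ the claim is $V\le1/4$, which is clear.

**The case $j=2$.** Here $r\ge4$. With $p_i=\Pr(H=i)$ we have

$$
\frac{4p_0p_2}{p_1^2}=\Big(1-\frac1q\Big)\Big(1-\frac1{r-q}\Big)\le\Big(1-\frac2r\Big)^2 .
$$

Also $V=1-p_1-(p_2-p_0)^2=p_1(1-p_1)+4p_0p_2$. Hence

$$
V\le\min\Big\{1-p_1,\ \ p_1-\frac{4(r-1)}{r^2}p_1^2\Big\}.
$$

At $p_1=\frac r{2(r-1)}$, both expressions equal the required bound $\frac{r-2}{2(r-1)}$. The first is decreasing, and the second is increasing up to that point because $r\ge4$. This proves the case.

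**The case $j\ge3$.** Since $V\to0$ as $L\to\pm\infty$, we may take $L$ to maximize $V$. Put

$$
\pi_1=\Pr(1\in S),\qquad \pi_2=\Pr(r\in S),\qquad U_i=\pi_i(1-\pi_i),\qquad c=\frac V{j\ell}.
$$

Because $V=-\operatorname{Cov}(H,q-H)$, the events $1\in S$ and $r\in S$ have covariance $-c$.

Any two distinct membership events have nonpositive covariance. This is Newton's inequality $e_{q-2}e_q\le e_{q-1}^2$ for the elementary symmetric polynomials of the other $r-2$ weights. So $V\le jU_1$ and $V\le\ell U_2$, that is,

$$
U_1\ge\ell c,\qquad U_2\ge jc. \tag{8}
$$

Let

$$
X=\Pr(1\in S,\ r\notin S)=\pi_1(1-\pi_2)+c,\qquad Y=\Pr(1\notin S,\ r\in S)=(1-\pi_1)\pi_2+c .
$$

We have $X=e^LY$, so $X'Y-XY'=XY$, where primes denote derivatives in $L$. At our point $\pi_1'=\ell c$, $\pi_2'=-jc$ and $c'=0$. Substituting gives

$$
c\big[j(U_1+c)+\ell(U_2+c)\big]=U_1U_2+c\big[U_1+U_2+(\pi_1-\pi_2)^2\big]+c^2 .
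$$

This rearranges to

$$
\Big(\frac{U_1}c-\ell+1\Big)\Big(\frac{U_2}c-j+1\Big)+\frac{(\pi_1-\pi_2)^2}c=j\ell. \tag{9}
$$

Suppose that $c>\frac1{4(r-1)}$. Put $E_i=(\pi_i-\frac12)^2/c$ and $w=\sqrt{E_1E_2}$. Then $U_i/c<r-1-E_i$. Together with (8), this places the two brackets in (9) in $[1,j-E_1)$ and $[1,\ell-E_2)$ respectively. In particular,

$$
M:=\sqrt{(j-1)(\ell-1)}\ge\max(2,w).
$$

Now (9) gives $j\ell<(j-E_1)(\ell-E_2)+E_1+E_2+2w$, or equivalently

$$
(\ell-1)E_1+(j-1)E_2<w^2+2w .
$$

But the left side is at least $2Mw\ge w^2+2w$, a contradiction. ∎

**Sufficiency in Theorem 3.** Put $\beta=a_r-1$ and $d=a_1-a_r$. By Theorem 2 it is enough to show that $a-\mathbf 1\in\mathcal B$. Lemma 8 covers $d\le1$, so assume $d\ge2$. The hypothesis says

$$
rd^2\le4(r-1)\beta, \tag{10}
$$

and in particular $\beta>0$.

For fixed positive $x$ of mean $1$, the function $b\mapsto M_b(x)$ is convex. So $\mathcal B$ is convex, and it suffices to treat the vertices $b$ of the cube $[\beta,\beta+d]^r$. Let $b$ have $q$ entries equal to $\beta+d$. By AM–GM we may assume $0<q<r$. Then

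$$
M_b(x)=\binom rq^{-1}\Big(\prod_i x_i\Big)^\beta e_q(x_1^d,\dots,x_r^d).
$$

Let $x$ maximize $\Psi(x)=M_b(x)e^{-\sum x_i}$ on $[0,\infty)^r$. By homogeneity, it suffices to find a constant maximizer. All $x_i$ are positive, and stationarity gives $x_i=x_i\,\partial_iM_b/M_b\ge\beta$.

We claim that $x$ has at most two distinct coordinates. Suppose that $x_1,x_2,x_3$ are distinct. The elementary symmetric functions $\eta_1,\eta_2,\eta_3$ of $x_1^d,x_2^d,x_3^d$ are then local coordinates for this triple. With $\eta_3$ fixed, $M_b$ is affine in $(\eta_1,\eta_2)$. So it is constant on some line through the given point.

On the other hand, for a constant $C_d>0$,

$$
x_1+x_2+x_3=C_d\int_0^\infty\log(1+\eta_1z+\eta_2z^2+\eta_3z^3)\,z^{-1-1/d}\,dz .
$$

This follows by factoring the cubic and rescaling $z$ in each term; the integrals converge because $d>1$. The right side is strictly concave along our line. So we can decrease $\sum x_i$ while keeping $M_b$ fixed. This contradicts maximality and proves the claim.

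If $x$ is not constant, it therefore has $j$ coordinates equal to $e^{v+\ell L/r}$ and $\ell=r-j$ coordinates equal to $e^{v-jL/r}$, for some $v$ and $L$. By Lemma 9,

$$
M_b(x)=e^{|b|v}\,\mathbb E\,e^{dL(H-\mathbb EH)}\le\exp\Big(|b|v+\frac{j\ell d^2L^2}{8(r-1)}\Big).
$$

The exponential function has second derivative at least $\beta$ on $[\log\beta,\infty)$. Expanding about $v$ gives

$$
\sum_i x_i\ge re^v+\frac\beta2\sum_i(\log x_i-v)^2=re^v+\frac{\beta j\ell L^2}{2r}.
$$

With (10), these two inequalities give $\Psi(x)\le\Psi(e^v,\dots,e^v)$, as required.

**Sharpness.** Expanding at the constant vector (compare [4]), we have

$$
M_a(1+\varepsilon,1-\varepsilon,1,\dots,1)=1+\Big(\frac{\sum_i(a_i-\bar a)^2}{r-1}-\bar a\Big)\varepsilon^2+O(\varepsilon^4).
$$

Put $\omega=1-1/r$. For the graph in the statement, $a\in\mathcal B$ therefore requires $d^2\le\omega(4c+2d)$, that is, $(d-\omega)^2\le4\omega c+\omega^2$. But since $c\ge2$,

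$$
(d-\omega)^2>\big(2\sqrt{\omega(c-1)}+1\big)^2\ge4\omega c+1 .
$$

So $a\notin\mathcal B$, and (1) fails for $k=r$ by Theorem 2. ∎

## 6. Proof of Theorem 4

We use the following theorem of Bristiel and Caputo [2]: *a nonnegative $r\times r$ matrix with rows $R_1,\dots,R_r$ has permanent at most $\prod_i\|R_i\|_p$, where $p=r\log r/\log(r!)$.*

Let $b=a-\mathbf 1$ and suppose that $pb$ is sub-Poissonian. For positive $x$ with $\sum x_i=r$,

$$
r!\,M_b(x)=\operatorname{per}\big(x_i^{b_j}\big)\le\prod_i\Big(\sum_jx_i^{pb_j}\Big)^{1/p}\le r^{r/p}\,e^{\bar b\sum_i(x_i-1)}=r!.
$$

So $b\in\mathcal B$, and Theorem 2 applies. Conversely, if (1) holds for $k=r$, then $a\in\mathcal B$, and

$$
\frac1r\sum_i z^{a_i}=M_a(z,1,\dots,1)\le\Big(1+\frac{z-1}r\Big)^s\le e^{\bar a(z-1)}.
$$

Now let $a=(h,c,\dots,c)$. If $a$ is sub-Poissonian, then $h\log z\le\log r+(c+h/r)z$ for $z\ge1$. Taking $z=\log r/\log\log r$ gives $h\le(1+o(1))\log r/\log\log r$.

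For the other direction, let $c<h\le(1-\varepsilon)\log r/\log\log r$; the case $h=c$ is covered by Lemma 8. Put $d=p(h-c)\ge1$ and $z=e^y$. Since $p(c-1)\ge1$ and $y\le e^y-1$, the vector $p(a-\mathbf 1)$ is sub-Poissonian provided that

$$
\psi(y):=\log\Big(1+\frac{e^{dy}-1}r\Big)-\frac{dy}r\le e^y-1-y\qquad\text{for all real }y. \tag{11}
$$

Let $y_0=(1+\varepsilon/2)\log\log r$. For large $r$ we have $d^2e^{dy_0}\le r-1$. So for all $y\le y_0$,

$$
\psi''(y)\le \frac{d^2e^{dy}}{r-1}\le e^y .
$$

As $\psi(0)=\psi'(0)=0$, this proves (11) for $y\le y_0$. For $y\ge y_0$ we have $\psi(y)\le dy\le e^y-1-y$, because $(e^y-1-y)/y$ is increasing and exceeds $d$ at $y_0$. ∎

## 7. Proof of Theorem 5

All asymptotics in this section are as $r\to\infty$. For $\ell=r/\rho$ with fixed $\rho\in(0,1)$, expression (3) divided by $r$ tends to $-\rho^{-1}\log(1-\rho)-\alpha$. Hence

$$
r/t\to\rho_*:=1-e^{-\lambda}=\lambda/\alpha .
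$$

Let $k=k(r)$ be arbitrary. Passing to a subsequence, assume that $r/m\to\rho\in[\rho_*,1]$ and that one of the following holds throughout.

- **Case A:** $k\le t$, so $m=k$.
- **Case B:** $k>t$, so $m=t$ and $\rho=\rho_*$.

Put $\nu_0=1-r/m$, $\nu_j=r_j/m$ for $1\le j\le D$, and $\theta_r=s/m$. Define

$$
f_r(z)=\sum_{j=0}^D\nu_jz^j,\qquad h_r(z)=f_r(z)e^{-\theta_r(z-1)},\qquad \Phi(x)=P(x)e^{-\theta_r|x|}.
$$

By homogeneity, the maximizers of $\Phi$ on $X_k$ are exactly $m$ times the maximizers of $P$ on $\Delta_k$.

Write $\theta=\rho\alpha$, $f(z)=1-\rho+\rho\sum\mu_jz^j$ and $h$ for the limits of $\theta_r$, $f_r$ and $h_r$. For each real $u$, the function $(e^{\rho u}-1)/\rho$ is nondecreasing in $\rho$. Therefore

$$
1-h(z)\ge\rho\,\Gamma(z)\,e^{-\theta(z-1)},\qquad\text{with equality if }\rho=\rho_* . \tag{12}
$$

**Part 2.** Take $k=\infty$, and choose $z>0$ with $\Gamma(z)<0$. Changing one positive coordinate of $mu_m$ from $1$ to $z$ multiplies $\Phi$ by $h_r(z)$. This tends to $h(z)>1$ by (12). So $u_m$ is not a maximizer for large $r$.

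**Part 1.** Since $\gamma>0$ and $h(1)=1$, inequality (12) gives the following two facts.

- (H1) We have $h\le1$ on $[0,\infty)$ and $h''(1)<0$. The only possible maximizer other than $1$ is $0$, and if $h(0)=1$ then $h'(0)<0$. In Case B, $h(0)=1$.
- (H2) For each $\eta\in(0,1)$ there is $c\in(0,\theta)$ such that $h(z)\le e^{-cz}$ for all $z\ge0$ with $|z-1|\ge\eta$.

We verify (a)–(c) of Lemma 7 for large $r$. This suffices, because the sequence $k(r)$ was arbitrary. Let $x$ be any maximizer of $\Phi$ on $X_k$, so that $|x|=m$.

*Step 1: almost all the mass lies in coordinates close to $1$.* Define

$$
Z(x)=\prod_{i=1}^mf_r(x_i)\ \text{ in Case A},\qquad
Z(x)=\nu_0^m\,e^{\nu_1x_0/\nu_0}\prod_{i\ge1}\frac{f_r(x_i)}{\nu_0}\ \text{ in Case B}.
$$

Let $w=\nu_0^{m-r}\prod_{j\ge1}\nu_j^{r_j}$, with $0^0=1$. Expanding the products, as in (4), gives $Z(x)\ge wP(x)$.

The number $wP(mu_m)$ is the probability that a multinomial vector with parameters $(m;\nu_0,\dots,\nu_D)$ equals its mean. This integer mean is a mode, and there are at most $(m+1)^D$ outcomes. Hence

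$$
Z(x)\ge wP(x)\ge wP(mu_m)\ge(m+1)^{-D}. \tag{13}
$$

Fix $\eta$, and take $c$ from (H2). We claim that

$$
\log Z(x)\le o(r)-c\Big(x_0+\sum_{i\ge1:\ |x_i-1|\ge\eta}x_i\Big). \tag{14}
$$

In Case A we have $Z(x)=\prod_{i\le m}h_r(x_i)$, and $e^{cz}h_r(z)\to e^{cz}h(z)$ uniformly on $[0,\infty)$. This gives (14).

In Case B we have $m\log\nu_0=-\lambda|x|+o(r)$ and $\nu_1/\nu_0\to\lambda+h'(0)\le\lambda-c$. The polynomials $f_r/\nu_0$ have constant term $1$ and converge coefficientwise to $f/f(0)=h(z)e^{\lambda z}$. So there are $\delta_r\to0$ such that

$$
f_r(z)/\nu_0\le h(z)e^{\lambda z}(1+\delta_rz)^D\qquad\text{for all }z\ge0 .
$$

Taking logarithms and summing gives (14).

Compare (13) with (14), and let $\eta\to0$ slowly. We obtain a set $J$ of positive indices on which $x_i=1+o(1)$ uniformly, and outside which the total mass, including $x_0$, is $o(r)$. In particular, $|J|=m+o(r)$.

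*Step 2: the dependence on any two coordinates.* Choose any two positive indices, possibly depending on $r$, and call them $1$ and $2$. Let $x'$ be obtained from $x$ by setting both coordinates to $1$. Put $J'=J\cup\{1,2\}$. Since $x_1,x_2\le m$, (13) gives $wP(x')\ge e^{-o(r)}$.

By (4), $P(x')$ is the total weight of the configurations $A=(A_0;A_1,A_2,\dots)$ of nonnegative integers satisfying the following condition: the nonzero $A_i$ with $i\ge1$, together with $A_0$ further ones, form the multiset $\{a_1,\dots,a_r\}$. The weight of $A$ is

$$
\frac{x_0^{A_0}}{A_0!}\prod_{i\ge1}(x_i')^{A_i}.
$$

Choose $A$ with probability proportional to its weight. Let $R=A_0+|\{i\ge1:i\notin J',\ A_i>0\}|$ be the number of parts placed outside $J'$.

We claim that $\mathbb ER=o(r)$. In Case A this holds because only $o(r)$ indices lie outside $J'$.

In Case B, recall that $Z(x')$ is $\nu_0^m$ times (4) evaluated at $x'$ and $y_j=\nu_j/\nu_0$. Double the variables $y_j$ in all factors outside $J'$, including the exponential factor. The result is at least $wP(x')\,\mathbb E2^R$. The doubling multiplies the factor with index $i$ by at most $e^{O(x_i)}$, so

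$$
wP(x')\,\mathbb E2^R\le e^{o(r)}Z(x')\le e^{o(r)}\nu_0^{-2}Z(x)\le e^{o(r)} .
$$

Jensen's inequality now gives $\mathbb ER=o(r)$.

Consequently, for $0\le j\le D$, the proportion of $i\in J'$ with $A_i=j$ tends in probability to $\lim\nu_j$. Permuting at most four indices in $J'$ changes each weight by a factor $1+o(1)$, uniformly. So the law of $(A_1,A_2)$ differs by $o(1)$ from the law of $(A_i,A_l)$ for uniformly random distinct $i,l\in J'$. It follows that $\mathbb E\,y^{A_1}z^{A_2}\to f(y)f(z)$ coefficientwise. Therefore

$$
H_r(y,z):=\frac{\Phi(x_0;y,z,x_3,\dots)}{\Phi(x')}\longrightarrow h(y)h(z), \tag{15}
$$

uniformly on $[0,\infty)^2$, together with the first and second derivatives.

*Step 3: conclusion.* The point $(x_1,x_2)$ maximizes $H_r$, so it approaches the set of maximizers of $h(y)h(z)$. The two indices were arbitrary. By (H1) and (15), uniformly in $i\ge1$, either $x_i=1+o(1)$, or $x_i=o(1)$ and $\partial_i\Phi(x)<0$. In the second case maximality forces $x_i=0$.

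If $k=\infty$, then (6) gives $\partial_0\Phi(x)<0$, so $x_0=0$ as well.

For large $r$, the function $H_r$ is symmetric and has negative definite Hessian on a fixed square about $(1,1)$. Hence any two positive coordinates of $x$ are equal. So $x=mu_\ell$ for some $\ell\le k$, and necessarily $\ell=m$. This proves (a).

The function $H_r(1+\varepsilon,1-\varepsilon)$ has negative second derivative at $\varepsilon=0$. As $\tau=1-\varepsilon^2$ here, this gives (b) after rescaling. Finally, if $m<k$, then $\partial_{m+1}\Phi<0=\partial_1\Phi$ at $mu_m$, which gives (c). ∎

**Example.** Let $\mu_1=\xi$ and $\mu_3=1-\xi$, where $0\le\xi<1$. Then $\alpha=3-2\xi$, and

$$
\gamma(0)=\frac\lambda{e^\lambda-1}-\xi=\frac32\Big(\frac\lambda{e^\lambda-1}-1+\frac\lambda3\Big).
$$

If $\gamma(0)>0$, then the coefficient of $z^j$ in $\Gamma$ is positive for every $j\ge1$ other than $3$. So $\Gamma(z)/z^3$ has positive second derivative on $(0,\infty)$. It also has a double zero at $1$, and hence $\gamma>0$ on $[0,\infty)$.

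The bracket above is a convex function of $\lambda$ that vanishes at $0$ and changes sign at $\lambda_*=2.149\ldots$. Also, $\lambda$ decreases as $\xi$ increases. Put $\xi_*=1-\lambda_*/3=0.2836\ldots$. Then for large $r$, the graph $F_r$ is Turán-extremal if $\xi<\xi_*$, and is not if $\xi>\xi_*$. No graph having both a part of size $1$ and a part of size $3$ satisfies (2).
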